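\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\CA}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\CG}{\mathcal G}
\newcommand{\CX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{\bf Classification of all solutions to nearly quadratic elliptic viscous Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
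\maketitle
\tableofcontents
\medskip

\noindent{\small{\bf Abstract} We describe all the solutions, with no restriction on sign, growth or integrability, of (E) $-\Delta u+g(|\nabla u|)=0$ in a bounded Lipschitz domain $\Om\subset\R^N$, when $|sg'(s)/g(s)-2|\leq\eps_0(\Om)$. This covers $g(s)=s^q$ for $2-\eps_0\leq q\leq2$. Up to additive constants, the solutions are in homeomorphic correspondence with the probability measures on $\bd$. In the power case the measure attached to $u$ is the harmonic measure of $\Delta-2d^{\frac{2-q}{q-1}}\nabla u\cdot\nabla$, where $d$ is the distance to $\bd$. On smooth parts of the boundary, $u$ blows up exactly outside the support of this measure. Every solution is a limit of solutions which are regular up to the boundary. The restriction on $q$ cannot be removed: for each $1<q<2$ and $N\geq3$ the classification fails in some Lipschitz domain.}

\section{Introduction}

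Let $\Om$ be a bounded Lipschitz domain of $\R^N$, $N\geq2$. We fix a point $x_0\in\Om$ and set $d(x)=\dist(x,\bd)$. The aim of this article is to describe the set of all the solutions $u\in C^2(\Om)$ of
\begin{equation}\label{Eg}
-\Delta u+g(|\nabla u|)=0\qquad\text{in }\Om,
\end{equation}
the main example being
\begin{equation}\label{Eq}
-\Delta u+|\nabla u|^q=0\qquad\text{in }\Om,\qquad 1<q\leq 2.
\end{equation}
We write $\beta=\frac{2-q}{q-1}$. Since no sign is imposed, the problem contains the description of the positive solutions of \eqref{Eq}, and also of the positive solutions of the source equation $-\Delta v=|\nabla v|^q$.

When $q=2$ the answer is classical. The function $e^{-u}$ is positive and harmonic, so by the Riesz-Herglotz-Martin theorem the solutions with $u(x_0)=0$ are parametrized by the probability measures on $\bd$. When no such linearization is available, the known results in smooth domains are of the following kind.\smallskip

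- For $-\Delta u+u^p=0$ the {\it positive} solutions have been classified by their fine boundary trace. This is due to Mselati \cite{Ms}, Dynkin \cite{Dy} and Marcus \cite{Ma1}, after the works of Le Gall, Dynkin-Kuznetsov and Marcus-V\'eron.

- For \eqref{Eq}, Nguyen-Phuoc and V\'eron \cite{NV} constructed the boundary trace of {\it positive} solutions. If $q<q_c=\frac{N+1}{N}$ they solved the Dirichlet problem with measure data and described the isolated boundary singularities. Uniqueness for measure data in this range is treated in \cite[Appendix A]{MN}. If $q\geq q_c$, it is shown in \cite{NV} that points are removable, and capacitary restrictions are obtained for moderate solutions.

- For equations with a gradient source term, existence with sufficiently small boundary measures is proved by Bidaut-V\'eron, Hoang, Nguyen and V\'eron \cite{BHNV}. For $q=2$, the link between measures and non-uniqueness for the source problem is analysed in \cite{ADP}.

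- For the equation with an additional zero order term, the solutions which blow up on the whole boundary are studied by Lasry and Lions \cite{LL} and by Porretta and V\'eron \cite{PV}.\smallskip

The construction of the trace relies on the sign of $u$. To our knowledge, no description of all the solutions of \eqref{Eq} has been given for any exponent $1<q<2$. We obtain one for $q$ close to $2$, by using a different boundary datum.

For $0\leq\eps<1$ we denote by $\CG_\eps$ the class of functions $g\in C^1([0,\infty))$, vanishing at $0$ and positive elsewhere, such that
\begin{equation}\label{Geps}
\left|\frac{sg'(s)}{g(s)}-2\right|\leq\eps\qquad\forall s>0.
\end{equation}
Convexity is not assumed. The function $g(s)/s$ increases from $0$ to $\infty$, and we define $\kappa$ on $(0,\infty)$ by
$$\kappa\left(\frac{s}{g(s)}\right)=\frac{g(s)}{s^2}.$$
If $g(s)=s^q$, then $g\in\CG_{2-q}$ and $\kappa(r)=r^\beta$. To a solution $u$ of \eqref{Eg} we associate the operator
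\begin{equation}\label{Lu}
\CL_u=\Delta-2\kappa(d)\,\nabla u\cdot\nabla .
\end{equation}
If $D\Subset\Om$ is a Lipschitz domain containing $x_0$, let $\omega^u_D$ be the $\CL_u$-harmonic measure of $D$ at $x_0$. It is the probability measure on $\partial D$ such that $\varphi(x_0)=\int\varphi\,d\omega_D^u$ whenever $\varphi\in C(\overline D)$ solves $\CL_u\varphi=0$ in $D$. A sequence $\{D_n\}$ of such domains is an {\it exhaustion} if each compact subset of $\Om$ lies in $D_n$ for all large $n$.

\begin{definition}
A solution $u$ of \eqref{Eg} has exit measure $\nu_u$ if $\omega^u_{D_n}$ converges weakly to $\nu_u$ on $\overline\Om$ for every exhaustion $\{D_n\}$. It is normalized if $u(x_0)=0$.
\end{definition}

For $g(s)=s^2$, $\nu_u$ is the Martin measure of $e^{u(x_0)-u}$. Our main result is the following.

\begin{theorem}\label{T1}
There exists $\eps_0=\eps_0(\Om,x_0)>0$ such that the following holds for every $g\in\CG_{\eps_0}$.\smallskip

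\noindent(i) Every solution $u$ of \eqref{Eg} has an exit measure $\nu_u$, which is a probability measure on $\bd$.\smallskip

\noindent(ii) Every probability measure on $\bd$ is the exit measure of one and only one normalized solution.\smallskip

\noindent(iii) The mapping $u\mapsto\nu_u$ is a homeomorphism from the set of normalized solutions, with locally uniform convergence, onto the set of probability measures on $\bd$, with weak convergence.
\end{theorem}

Exponents close to $2$ are supercritical in the sense of \cite{NV}, and yet no capacitary condition appears in (ii). The next statement is a substitute, for solutions of any sign, for the property of being sigma-moderate. Here and in Theorem \ref{T3}, the number $\eps_0(\Om,x_0)$ may have to be decreased.

\begin{theorem}\label{T2}
If $g\in\CG_{\eps_0}$, every solution of \eqref{Eg} is a locally uniform limit of solutions defined in neighborhoods of $\overline\Om$.
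\end{theorem}

We say that $u$ {\it blows up} on a set $O\subset\bd$ if $u(x)\to+\infty$ as $x\to z$, for each $z\in O$. This property can be read on the exit measure.

\begin{theorem}\label{T3}
Assume $2-\eps_0\leq q<2$. Let $F\subset\bd$ be compact and such that $\bd\setminus F$ is of class $C^2$. A solution $u$ of \eqref{Eq} blows up on $\bd\setminus F$ if and only if $\nu_u$ is concentrated on $F$. In particular, if $F$ is a single point there is exactly one such solution up to an additive constant.
\end{theorem}

The solutions attached to single points are the nonlinear counterparts of minus the logarithm of the Poisson kernel. They also show that $q$ has to be close to $2$, in a way which depends on the domain.

\begin{theorem}\label{T4}
Assume $N\geq3$ and $1<q<2$. There exist a bounded Lipschitz domain $\Om$, with $0\in\bd$ and $\bd\setminus\{0\}$ smooth, and two solutions of \eqref{Eq} which blow up on $\bd\setminus\{0\}$ and whose difference is not constant. In this domain, assertions (i) and (ii) of Theorem \ref{T1} cannot both hold.
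\end{theorem}

We do not compute $\eps_0$. We also do not know whether, in a smooth domain, a classification by probability measures holds in the whole range $1<q<2$.

\smallskip
Even for $q$ close to $2$, equation \eqref{Eq} is not a regular perturbation of the quadratic one. Its solutions can be as large as $d^{-\beta}$, and $e^{-u}$ then solves a Schr\"odinger equation with a potential of order $d^{-2-2\beta}$, which Hardy's inequality does not control. We therefore replace $u$ by a function $U$, obtained by a linear nonlocal transformation, whose gradient is close to $\kappa(d)\nabla u$. The function $e^{-U}$ solves a linear equation whose coefficients depend on $U$ and are small in the scale invariant sense, and $\nu_u$ is its Martin measure. The central estimate, Proposition \ref{Lip}, states that the logarithm of the Martin kernel is a Lipschitz function of the coefficients, uniformly with respect to the pole, provided all the norms carry an extra weight $d^\sigma$. Since this estimate can be integrated against any positive measure, prescribing $\nu_u$ becomes a fixed point problem for a contraction.

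The boundary Harnack inequality and the Martin representation for linear operators of this type are due to Ancona \cite{An1}; see also \cite{An2,Ma2}. We include proofs because uniform constants are needed, and for the boundary Harnack inequality we follow the scheme of De Silva and Savin \cite{DS}. The regular dependence of Martin kernels on the operator was established for random walks on hyperbolic groups by Ledrappier \cite{Le} and Gou\"ezel \cite{Go}, and Proposition \ref{Lip} is in the same spirit. Prescribing the terminal law of a diffusion instead of a terminal cost is a familiar idea in stochastic control \cite{MT}. Notice however that for $q\neq2$ the operator $\CL_u$ is not the linearization of \eqref{Eq}.

\section{Linear equations with singular coefficients}

\subsection{Notations}

We set $\Om_r(z)=\Om\cap B_r(z)$ and, for $x\in\Om$, $W_x=B_{d(x)/4}(x)$ and $2W_x=B_{d(x)/2}(x)$. We use three classical properties of bounded Lipschitz domains, in which $H,\Lambda\geq1$ are constants.\smallskip

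- {\it Hardy's inequality}: $\int_\Om\varphi^2d^{-2}\leq H\int_\Om|\nabla\varphi|^2$ for all $\varphi\in H_0^1(\Om)$.

- {\it Harnack chains}: if $|x-x'|\leq r$ and $d(x),d(x')\geq\tau$ with $\tau\leq r$, there are points $\xi_1=x,\dots,\xi_n=x'$ of $\Om_{\Lambda r}(x)$ such that $\xi_{i+1}\in W_{\xi_i}$ and $n\leq\Lambda(1+\ln\frac r\tau)$.

- {\it Inward flow}: there is a smooth compactly supported vector field $Z$ on $\R^N$, with $|Z|\leq1$, whose flow satisfies $\phi_t(\overline\Om)\subset\Om$ for $t>0$ and
\begin{equation}\label{flow}
\Lambda^{-1}(d(x)+t)\leq d(\phi_t(x))\leq d(x)+t\qquad\forall x\in\overline\Om,\ 0\leq t\leq1.
\end{equation}
Such a field is obtained by gluing the vertical directions of the boundary charts with a partition of unity, since each of them satisfies $e\cdot\nabla d\geq c>0$ a.e. near the boundary in its chart.\smallskip

In Sections 2 and 3, unless another dependence is indicated, the positive constants $c,C$ depend only on bounds for $N$, $H$, $\Lambda$, ${\rm diam}\,\Om$, $1/d(x_0)$ and $\|Z\|_{C^3}$. We call them {\it structural}, and we write $a\asymp b$ for $cb\leq a\leq Cb$. For a function or a vector field $f$ on $\Om$ we put
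$$[f]_x=\sup_{W_x}|f|+d(x)^{\frac12}\sup_{\xi\neq\xi'\in W_x}\frac{|f(\xi)-f(\xi')|}{|\xi-\xi'|^{1/2}},\qquad \|f\|_s=\sup_{x\in\Om}d(x)^s[f]_x.$$
We consider operators
\begin{equation}\label{A}
\CA v=\Delta v+E\cdot\nabla v+\dv(vE)+Vv,
\end{equation}
understood in the weak sense, and for two of them we set
$$|\CA-\CA'|_s=\|E-E'\|_{1+s}+\|d^{2+s}(V-V')\|_{L^\infty(\Om)}.$$
The operator $\CA$ is {\it admissible} if $|\CA-\Delta|_0\leq\frac1{4H}$. All the operators in this section are admissible. They form a convex class, which is stable by passing to the adjoint $\CA^*$, since this only changes $E$ into $-E$. The form of $-\CA$ is
$$\fa(v,\varphi)=\int_\Om\big(\nabla v\cdot\nabla\varphi+E\cdot(v\nabla\varphi-\varphi\nabla v)-Vv\varphi\big)dx.$$
By Hardy's inequality it is bounded on $H^1_0(\Om)$, and $\fa(v,v)\geq\frac12\int|\nabla v|^2$. Hence the weak maximum principle holds, and $-\CA$, $-\CA^*$ have positivity preserving inverses $G,G^*:H^{-1}(\Om)\to H^1_0(\Om)$.

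By {\it interior estimates} we mean the local boundedness, Harnack and $C^{1,1/2}$ estimates of \cite[Theorems 8.17, 8.18, 8.20, 8.32]{GT}, rescaled to balls whose radius is at most a fixed fraction of the distance to $\bd$. In particular there is a structural constant $M_0$ such that
\begin{equation}\label{M0}
\|\nabla\ln h\|_1\leq M_0\qquad\text{if }h>0\text{ and }\CA h=0\text{ in }\Om.
\end{equation}

\subsection{Boundary Harnack inequality}

Let $B$ be an open ball. We say that a solution of $\CA v=0$ in $\Om\cap B$ {\it vanishes on the boundary} if $v/d\in L^2(\Om\cap B')$ for every ball $B'\Subset B$. The interior estimates then give $\nabla v\in L^2(\Om\cap B')$. Thus $\psi v\in H^1_0(\Om)$ for every Lipschitz function $\psi$ with compact support in $B$. We put $\sigma_0=(4H)^{-1/2}$.

\begin{lemma}
Let $v$ be the positive or the negative part of such a solution, and $0\leq\sigma\leq\sigma_0$. Then, for $\psi$ as above,
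\begin{equation}\label{Cac}
\int_\Om\psi^2v^2d^{-2-\sigma}dx\leq16H\int_\Om|\nabla\psi|^2v^2d^{-\sigma}dx.
\end{equation}
\end{lemma}

\begin{proof}
Taking $\psi^2v$ as a test function we get
\begin{align*}
\int|\nabla(\psi v)|^2&=\int\big(|\nabla\psi|^2-2\psi E\cdot\nabla\psi+V\psi^2\big)v^2\\
&\leq2\int|\nabla\psi|^2v^2+\frac1{2H}\int\psi^2v^2d^{-2}.
\end{align*}
By Hardy's inequality, $\int\psi^2v^2d^{-2}\leq4H\int|\nabla\psi|^2v^2$. We replace $\psi$ by $\psi(d+\tau)^{-\sigma/2}$. The term coming from the gradient of the weight is absorbed, because $2H\sigma^2\leq\frac12$. Then we let $\tau\to0$.
\end{proof}

\begin{proposition}\label{BHP}
Let $z\in\bd$, $0<r\leq1$, $a=\phi_r(z)$ and $A=20\Lambda$. Let $v_1,v_2$ be positive solutions of $\CA v=0$ in $\Om_{Ar}(z)$ which vanish on the boundary. Then
\begin{equation}\label{Carl}
\int_{\Om_{2r}(z)}v_1^2d^{-2-\sigma}dx\leq Cr^{N-2-\sigma}v_1(a)^2\qquad\text{for }0\leq\sigma\leq\sigma_0.
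\end{equation}
Furthermore there is a structural exponent $\alpha\in(0,1)$ such that, for $0<s\leq r/2$,
\begin{equation}\label{osc}
\sup_{\Om_{r/2}(z)}\frac{v_1}{v_2}\leq C\frac{v_1(a)}{v_2(a)},\qquad\osc_{\Om_s(z)}\frac{v_1}{v_2}\leq C\Big(\frac sr\Big)^\alpha\frac{v_1(a)}{v_2(a)}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $v_1(a)=v_2(a)=1$. Harnack chains give, with a structural $m$,
\begin{equation}\label{chain}
c(d/r)^m\leq v_i\leq C(r/d)^m\qquad\text{in }\Om_{4r}(z).
\end{equation}

\step{Step 1: The integral estimate.} Put $I(s)=\int_{\Om_s(z)}v_1^2d^{-2-\sigma}$, which is finite for $s\leq 4r$ by \eqref{Cac}. For $2r\leq s<t\leq4r$, \eqref{Cac} gives $I(s)\leq C(t-s)^{-2}\int_{\Om_t(z)}v_1^2d^{-\sigma}$. We split this integral at the level $d=c(t-s)$ and use \eqref{chain} above that level. For $c$ small,
$$I(s)\leq\tfrac12I(t)+C\Big(\frac r{t-s}\Big)^{2m+3}r^{N-2-\sigma}.$$
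The iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} yields \eqref{Carl}.

\step{Step 2: Propagation of positivity.} Let $f=Mv_2-v_1$, with $M$ to be chosen. Let $x\in\Om_{r/2}(z)$, and let $z'$ be a point of $\bd$ nearest to $x$, so that $|z'-z|<r$. For $0<\delta\leq\frac1{4\Lambda}$ and $r_j=2^{-j}r$ we set
$$m_j=\inf\{f(\xi):\xi\in\Om_{r_j}(z'),\ d(\xi)\geq\delta r_j\},\qquad n_j=\Big(r_j^{-N}\int_{\Om_{r_j}(z')}(f^-)^2\Big)^{1/2}.$$
We claim that, for suitable structural $\delta$ and $L$, $m_j>Ln_j$ implies $m_{j+1}>Ln_{j+1}$. If $m_j>0$, then $f^-=0$ at the points of $\Om_{r_j}(z')$ where $d\geq\delta r_j$. Thus \eqref{Cac} with $\sigma=0$ gives
\begin{equation}\label{nj}
n_{j+1}\leq C\delta n_j.
\end{equation}
Next let $\xi\in\Om_{r_{j+1}}(z')$ with $d(\xi)\geq\delta r_{j+1}$, and put $\rho=\delta r_j/(8\Lambda)$. By \eqref{flow}, the arc $\{\phi_t(\xi):0\leq t\leq\Lambda\delta r_j\}$ stays in $\{d\geq4\rho\}$ and ends at a point where $f\geq m_j$. Its length is at most $8\Lambda^2\rho$, and its $2\rho$-neighborhood lies in $\Om_{r_j}(z')$. On its $\rho$-neighborhood we have $f^-\leq C\delta^{-N/2}n_j$ and $v_2\asymp v_2(\xi)$. Hence $f+C\delta^{-N/2}n_jv_2/v_2(\xi)$ is a nonnegative solution there, and Harnack's inequality gives
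\begin{equation}\label{mj}
m_{j+1}\geq c_1m_j-C\delta^{-N/2}n_j,
\end{equation}
where $c_1$ does not depend on $\delta$. We fix $\delta$ so that \eqref{nj} gives $n_{j+1}\leq\frac{c_1}2n_j$, and then $L$ so that \eqref{mj} gives $m_{j+1}\geq\frac{c_1}2m_j$. This proves the claim.

\step{Step 3: End of the proof.} By \eqref{Carl} and \eqref{chain}, $n_0\leq C$ and $m_0\geq cM-C$. For a large structural $M$ we obtain $m_j>0$ for all $j$. Choosing $j$ with $r_{j+1}\leq d(x)<r_j$ we get $f(x)>0$, which is the first inequality in \eqref{osc}. It holds as well with $v_1$ and $v_2$ exchanged. Now let $\underline\mu$ and $\overline\mu$ be the infimum and the supremum of $v_1/v_2$ on $\Om_{As}(z)$, where $As\leq r/2$. We compare $v_1-\underline\mu v_2$ and $\overline\mu v_2-v_1$ with $v_2$ at the scale $s$ and add the results. This shows that the oscillation of $v_1/v_2$ on $\Om_{s/2}(z)$ is at most $(1-c)(\overline\mu-\underline\mu)$. The second inequality follows by iteration.
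\end{proof}

\subsection{Martin kernel and exit measures}

For $y\in\Om$ we set $\chi_y=|W_y|^{-1}{\bf 1}_{W_y}$, $v_y=G\chi_y$ and $v_y^*=G^*\chi_y$.

\begin{lemma}\label{Green}
We have $v_y\asymp d(y)^{2-N}$ on each ball $2W_x$ which meets $W_y$. For all $x\in\Om$, $v_y\asymp v_y(x)$ on $W_x$ and $d(x)|\nabla v_y(x)|\leq Cv_y(x)$. The same holds for $v^*_y$. Moreover
\begin{equation}\label{super}
d(a)^{N-2}v_x^*(a)\,v_y(a)\leq C\pair{\chi_x}{v_y}\qquad\forall x,y,a\in\Om.
\end{equation}
\end{lemma}

\begin{proof}
Hardy's inequality and a cut-off function show that $\|\chi_y\|^2_{H^{-1}}\asymp d(y)^{2-N}$. Therefore
$$\pair{\chi_y}{v_y}=\fa(v_y,v_y)\asymp d(y)^{2-N},\qquad\int_\Om v_y^2d^{-2}\leq Cd(y)^{2-N}.$$
The first assertion follows from local boundedness and the weak Harnack inequality. The second one then follows from the interior estimates, since $\CA v_y=0$ in the remaining balls $2W_x$. In particular $v_y\geq c\,v_y(a)d(a)^{N-2}v_a$ on $W_a$, and so in all of $\Om$ by the maximum principle. We integrate this inequality against $\chi_x$ and use $\pair{\chi_x}{v_a}=\pair{\chi_a}{v_x^*}\geq cv^*_x(a)$.
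\end{proof}

Let $G(x,y)$ be the kernel of $G$. Away from $x$, the function $G(x,\cdot)$ is a positive solution of the adjoint equation which vanishes on the boundary. By \eqref{osc}, the ratio $K(x,y)=G(x,y)/G(x_0,y)$ extends continuously to $y\in\bd$. For $z\in\bd$ the {\it Martin kernel} $K(\cdot,z)$ is a positive solution of $\CA v=0$, equal to $1$ at $x_0$, and
\begin{equation}\label{Klim}
K(x,z)=\lim_{y\to z}\frac{v_y(x)}{v_y(x_0)}.
\end{equation}
For $y$ close to $z$, we compare $v_y/v_y(x_0)$ with $v_{x_0}$ outside $B_\rho(z)$. We use Harnack chains where $d\geq c\rho$, and \eqref{osc} elsewhere. This gives
\begin{equation}\label{Kbd}
K(\cdot,z)\leq C_\rho\,v_{x_0}\qquad\text{in }\Om\setminus B_\rho(z),
\end{equation}
where $C_\rho$ depends only on $\rho$ and the structural data. From now on we fix
$$\sigma=\min\{\sigma_0,\alpha/2\}.$$

\begin{proposition}\label{Martin}
Let $h>0$ satisfy $\CA h=0$ in $\Om$ and $h(x_0)=1$. There is a unique probability measure $\nu$ on $\bd$ such that $h=\int K(\cdot,z)d\nu(z)$. Let $D$ be a Lipschitz domain with $\{d\geq\tau\}\subset D\Subset\Om$, where $\tau\leq d(x_0)/4$, and let $\omega_D$ be its harmonic measure at $x_0$ for the operator
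$$\CL=h^{-1}\CA(h\,\cdot)=\Delta+2(E+\nabla\ln h)\cdot\nabla.$$
Then
\begin{equation}\label{pot}
\int\frac{v_{x_0}}h\,d\omega_D\leq C\tau^{\sigma/2}.
\end{equation}
Moreover, for every $1$-Lipschitz function $f$ on $\R^N$,
\begin{equation}\label{exit}
\Big|\int f\,d\omega_D-\int f\,d\nu\Big|\leq\vartheta(\tau),
\end{equation}
where the function $\vartheta$ depends only on the structural data and $\vartheta(\tau)\to0$ as $\tau\to0$.
\end{proposition}

\begin{proof}
\step{Step 1: Existence of $\nu$.} The function $h_n=\min\{h,nv_{x_0}\}$ is a supersolution. It belongs to $H^1_0(\Om)$ because $d|\nabla h_n|\leq Ch_n\leq Cnv_{x_0}$. Thus $h_n=G\mu_n$ for a nonnegative measure $\mu_n$. Near any compact subset of $\Om$ we have $h_n=h$ and $\mu_n=0$ for large $n$. Hence, for fixed $x$ and large $n$, $h(x)$ is the integral of $K(x,\cdot)$ against the probability measure $G(x_0,\cdot)\mu_n$. Any weak limit point $\nu$ of these measures is concentrated on $\bd$ and represents $h$.

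\step{Step 2: Proof of \eqref{pot}.} Let $w\in v_{x_0}+H^1_0(D)$ solve $\CA w=0$ in $D$. Since $\CL(w/h)=0$, the integral in \eqref{pot} is $w(x_0)$. Let $\psi=\min\{1,(2-d/\tau)^+\}$. Then $w-\psi v_{x_0}\in H^1_0(D)$, so $\fa(w,w)=\fa(w,\psi v_{x_0})$. By Lemma \ref{Green}, and by \eqref{Carl} applied on a finite covering of $\bd$,
$$\int_\Om|\nabla w|^2\leq C\int_\Om|\nabla(\psi v_{x_0})|^2\leq C\int_{\{d<2\tau\}}v_{x_0}^2d^{-2}\leq C\tau^\sigma.$$
Local boundedness gives $w(x_0)\leq C\tau^{\sigma/2}$.

\step{Step 3: End of the proof.} Let $\nu$ be any representing measure. The measures $\omega_D^z=K(\cdot,z)h^{-1}\omega_D$ have mass $1$, and $\omega_D=\int\omega^z_D\,d\nu(z)$. By \eqref{Kbd} and \eqref{pot}, the mass of $\omega_D^z$ outside $B_\rho(z)$ is at most $CC_\rho\tau^{\sigma/2}$. This gives \eqref{exit} with $\vartheta(\tau)=\inf_\rho(\rho+CC_\rho\tau^{\sigma/2})$. The uniqueness of $\nu$ follows from \eqref{exit}.
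\end{proof}

\subsection{Dependence on the coefficients}

The next estimate is the key to Theorem \ref{T1}. Its constant does not depend on the measure.

\begin{proposition}\label{Lip}
Let $\CA_0,\CA_1$ be admissible, with Martin kernels $K_0,K_1$. Let $\nu$ be a probability measure on $\bd$ and $h_i=\int K_i(\cdot,z)d\nu(z)$. Then
\begin{equation}\label{Lipest}
\|\nabla\ln h_1-\nabla\ln h_0\|_{1+\sigma}\leq C|\CA_1-\CA_0|_\sigma.
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=|\CA_1-\CA_0|_\sigma$ and $\CA_t=(1-t)\CA_0+t\CA_1$. In Steps 1--3 all the objects refer to $\CA_t$, and a dot denotes the derivative with respect to $t$. We fix $x\in\Om$, take $y$ so close to $\bd$ that $W_y$ does not meet $W_x\cup W_{x_0}$, and write $v=v_y$. The map $t\mapsto v$ is $C^1$ with values in $H^1_0(\Om)$, and also with values in $C(\Om)$ by the interior estimates. For $\varphi\in H^1_0(\Om)$,
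$$\fa(\dot v,\varphi)=-\dot\fa(v,\varphi),\qquad\dot\fa(v,\varphi)=\int_\Om\big(\dot E\cdot(v\nabla\varphi-\varphi\nabla v)-\dot Vv\varphi\big).$$

\step{Step 1: A duality formula.} We set
$$w=\dot v-\frac{\pair{\chi_{x_0}}{\dot v}}{\pair{\chi_{x_0}}v}\,v,\qquad\chi=\frac{\chi_x\,{\rm sign}\,w}{\pair{\chi_x}v},\qquad\theta=\chi-\frac{\pair\chi v}{\pair{\chi_{x_0}}v}\chi_{x_0},\qquad F=G^*\theta.$$
Then
\begin{equation}\label{dual}
\frac{\pair{\chi_x}{|w|}}{\pair{\chi_x}v}=\pair\chi w=\pair\theta{\dot v}=\fa(\dot v,F)=-\dot\fa(v,F),
\end{equation}
and we have the cancellation
\begin{equation}\label{canc}
\pair{\chi_y}F=\pair\theta v=0.
\end{equation}

\step{Step 2: Estimate of $F$.} For $p\in\Om$ put $P_p=v_p^*/\pair{\chi_p}v$ and $\ell_p(\xi)=|\xi-p|+d(p)$. Notice that $d\leq\ell_p$ in $\Om$. With $P=P_x+P_{x_0}$ we claim that
\begin{equation}\label{Fest}
|F|+d|\nabla F|\leq CP\min\Big\{1,\frac{\ell_y}{d(x)}\Big\}^\alpha\qquad\text{in }\Om.
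\end{equation}
Since $|\pair\chi v|\leq1$, we have $|F|\leq P$. By Lemma \ref{Green}, $d^2|\theta|\leq CP$, and therefore $d|\nabla F|\leq CP$. It remains to consider the points where $\ell_y\leq cd(x)$, with $c$ small. Let $\bar y$ be a point of $\bd$ nearest to $y$. In a ball with center $\bar y$ and radius comparable to $d(x)$, the functions $F+2P$ and $P$ are positive solutions of the adjoint equation and vanish on the boundary. By \eqref{canc}, $F$ has a zero in $W_y$. Both this zero and a given point $\xi$ lie in $\Om_{2\ell_y(\xi)}(\bar y)$, so \eqref{osc} gives the bound for $|F(\xi)|$. As $\ell_y\asymp\ell_y(\xi)$ on $2W_\xi$, the bound for $\nabla F$ follows from the interior estimates.

\step{Step 3: Integration.} Let $p\in\{x,x_0\}$, $\ell=\min\{\ell_p,\ell_y\}$ and $S_r=\{\xi\in\Om:r\leq\ell(\xi)<2r\}$. We claim that
\begin{equation}\label{shell}
\int_{S_r}vP_p\,d^{-2-\sigma}\leq Cr^{-\sigma}\qquad\forall r>0.
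\end{equation}
The set $S_r$ is contained in two balls of radius $2r$, and it is empty if $r>2\,{\rm diam}\,\Om$. Let $\rho=cr$, with $c$ so small that $\rho\leq1$ and $A\rho\leq r/8$. By \eqref{super}, $vP_p\leq Cd^{2-N}$ in $\Om$, which settles the part of $S_r$ where $d\geq\rho$. The remaining part is covered by a bounded number of balls $B_{2\rho}(z_i)$ with $z_i\in\bd$ and $\ell(z_i)\geq r/2$. Since $|z_i-y|\geq d(y)$, we have
$$\dist(z_i,W_y)\geq\tfrac34|z_i-y|\geq\tfrac38\ell_y(z_i)>A\rho,$$
and the same holds for $W_p$. Thus \eqref{Carl} applies at $z_i$ to $v$ and, for the adjoint operator, to $P_p$. With $a_i=\phi_\rho(z_i)$, the Cauchy-Schwarz inequality and \eqref{super} give
$$\int_{\Om_{2\rho}(z_i)}vP_p\,d^{-2-\sigma}\leq C\rho^{N-2-\sigma}v(a_i)P_p(a_i)\leq C\rho^{-\sigma}.$$
This proves \eqref{shell}.

Because $\ell_p\geq d(p)\geq cd(x)$, we have $\min\{1,\ell_y/d(x)\}\leq C\min\{1,\ell/d(x)\}$. We insert \eqref{Fest} in \eqref{dual}, use $|\dot E|\leq\delta d^{-1-\sigma}$ and $|\dot V|\leq\delta d^{-2-\sigma}$, and sum \eqref{shell} over $r=2^j$. Since $0<\sigma<\alpha$,
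\begin{equation}\label{L1}
\frac{\pair{\chi_x}{|w|}}{\pair{\chi_x}v}\leq C\delta\sum_{j\in\mathbb Z}2^{-j\sigma}\min\Big\{1,\frac{2^j}{d(x)}\Big\}^\alpha\leq C\delta\,d(x)^{-\sigma}.
\end{equation}

\step{Step 4: End of the proof.} In $W_x$ there holds $\CA_tw=-\dv(v\dot E)-\dot E\cdot\nabla v-\dot Vv$. Local boundedness, Lemma \ref{Green} and \eqref{L1} give $|w(x)|\leq C\delta d(x)^{-\sigma}v(x)$. The function $w$ does not depend on $x$, so this estimate also holds at $x_0$. Hence
$$\Big|\frac{\partial}{\partial t}\ln\frac{v(x)}{v(x_0)}\Big|=\Big|\frac{w(x)}{v(x)}-\frac{w(x_0)}{v(x_0)}\Big|\leq C\delta\,d(x)^{-\sigma}.$$
We integrate in $t$ and let $y\to z\in\bd$. By \eqref{Klim},
$$|\ln K_1(x,z)-\ln K_0(x,z)|\leq C\delta\,d(x)^{-\sigma}\qquad\forall x\in\Om,\ z\in\bd.$$
As $\nu\geq0$, it follows that $|\ln h_1-\ln h_0|\leq C\delta d^{-\sigma}$.

If $\delta d(x)^{-\sigma}\leq1$, this gives $|h_1-h_0|\leq C\delta d(x)^{-\sigma}h_0(x)$ and $h_1\asymp h_0$ on $2W_x$. The $C^{1,1/2}$ estimate for the equation $\CA_0(h_1-h_0)=(\CA_0-\CA_1)h_1$ then yields
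$$d(x)[\nabla\ln h_1-\nabla\ln h_0]_x\leq C\delta\,d(x)^{-\sigma}.$$
If $\delta d(x)^{-\sigma}>1$, the same inequality follows from \eqref{M0}.
\end{proof}

\section{The boundary value problem}

In this section $g\in\CG_\eps$ with $\eps\leq\frac14$, and the constants do not depend on $g$ or on $\eps$. For $r=s/g(s)$ we put
$$g_r(t)=\frac{g(st)}{g(s)}=r^2\kappa(r)\,g\Big(\frac t{r\kappa(r)}\Big).$$
Then $g_r\in\CG_\eps$ and $g_r(1)=1$, so that $g_r(t)$ lies between $t^{2-\eps}$ and $t^{2+\eps}$. Also $r\kappa'(r)/\kappa(r)=\frac{2-\gamma}{\gamma-1}$ with $\gamma=sg'(s)/g(s)$. Consequently, for all $r,R>0$,
\begin{equation}\label{gr}
|r\kappa'(r)|\leq2\eps\kappa(r),\qquad\sup_{0\leq t\leq R}|g_r'(t)-2t|\leq C(R)\eps.
\end{equation}

\subsection{A priori estimate and change of unknown}

The next lemma is a variant of the gradient estimate of Lions \cite{Li}.

\begin{lemma}\label{Bern}
Every solution of \eqref{Eg} satisfies $\|\kappa(d)\nabla u\|_1\leq C(N)$.
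\end{lemma}

\begin{proof}
Let $x\in\Om$ and $r=d(x)$. The function $\tilde u(\xi)=\kappa(r)u(x+r\xi)$ solves $\Delta\tilde u=g_r(|\nabla\tilde u|)$ in $B_1$, and it belongs to $W^{3,p}_{loc}$ for all $p<\infty$. Put $w=|\nabla\tilde u|^2$. We have $tg_r'(t)\leq3g_r(t)$, and $g_r(t)\geq t^{3/2}$ for $t\geq1$. Hence, a.e. in $\{w>1\}$,
$$\Delta w\geq\frac2Ng_r(\sqrt w)^2-3g_r(\sqrt w)\frac{|\nabla w|}{\sqrt w}\geq\frac1Nw^{3/2}-\frac{9N}4\frac{|\nabla w|^2}w.$$
With $m=3N$ this gives $\Delta w^m\geq w^{m+1/2}$ in $\{w>1\}$. Comparison with the Keller-Osserman barrier $C(\frac9{16}-|\xi|^2)^{-4m}$ shows that $w\leq C(N)$ in $B_{1/2}$. The $C^{1/2}$ norm of $\nabla\tilde u$ in $B_{1/4}$ is then bounded, and we conclude by \eqref{gr}.
\end{proof}

The field $\kappa(d)\nabla u$ is not a gradient in general, but it is close to one.

\begin{lemma}\label{Tlem}
There is a linear bijection $T$ of $C^{1,1/2}_{loc}(\Om)$, mapping constants to constants, such that for all $u$ and all $s\in[1,2]$,
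\begin{equation}\label{Test}
\|\nabla Tu-\kappa(d)\nabla u\|_s\leq C\eps\min\{\|\kappa(d)\nabla u\|_s,\|\nabla Tu\|_s\}.
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: Construction.} Let $\{\psi_j\}$ be a Whitney partition of unity in $\Om$, with $\psi_j$ supported in $W_{\xi_j}$, and set
$$k=\sum_j\kappa\big(\min\{d(\xi_j),\tfrac1{2\Lambda}\}\big)\psi_j.$$
The function $k$ is smooth and positive. It equals a constant $k_0$ near the set $\{d\geq1/\Lambda\}$, which contains $\phi_1(\Om)$. By \eqref{gr},
\begin{equation}\label{kest}
\Big\|\frac k{\kappa(d)}-1\Big\|_0+\Big\|\frac{\kappa(d)}k-1\Big\|_0+\Big\|\frac{\nabla k}k\Big\|_1\leq C\eps.
\end{equation}
Writing $Zf=Z\cdot\nabla f$, we define
$$Tu=T_ku=ku+\int_0^1(u\,Zk)\circ\phi_t\,dt.$$
Since $Z(f\circ\phi_t)=\partial_t(f\circ\phi_t)$, and since the flow maps $\phi_1(\Om)$ into itself,
$$Z(T_ku)=k\,Zu\ \text{ in }\Om,\qquad T_ku=k_0u\ \text{ in }\phi_1(\Om).$$
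Every orbit starting in $\Om$ enters $\phi_1(\Om)$, so these two properties determine $T_ku$. It follows that $T_k1=k_0$ and that $T_{1/k}$ is the inverse of $T_k$.

\step{Step 2: The estimate.} Integrating $\partial_t\big[(u\circ\phi_t)\nabla(k\circ\phi_t)\big]$ over $[0,1]$ we get
$$-u\nabla k=\int_0^1(D\phi_t)^{T}\big[(Zu)\nabla k+u\nabla(Zk)\big]\circ\phi_t\,dt.$$
Therefore
\begin{equation}\label{homot}
\nabla T_ku-k\nabla u=\int_0^1(D\phi_t)^T\big[(Zk)\nabla u-(Zu)\nabla k\big]\circ\phi_t\,dt.
\end{equation}
For $\xi\in\phi_t(W_x)$ we have $d(\xi)\asymp d(x)+t$, by \eqref{flow}. As the maps $\phi_t$ are uniformly Lipschitz, $[f\circ\phi_t]_x\leq C\sup_{\xi\in\phi_t(W_x)}[f]_\xi$. By \eqref{kest}, the local norm $[\,\cdot\,]_x$ of the right-hand side of \eqref{homot} is thus at most
$$C\eps\|k\nabla u\|_s\int_0^1(d(x)+t)^{-1-s}dt\leq C\eps\|k\nabla u\|_s\,d(x)^{-s}.$$
Next we write \eqref{homot} for $1/k$ and $U=Tu$, and multiply it by $k$. By \eqref{gr}, $k(x)/k(\xi)\leq C(1+t/d(x))^{1/2}$ for $\xi\in\phi_t(W_x)$. Hence
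\begin{align*}
[k\nabla u-\nabla U]_x&\leq C\eps\|\nabla U\|_s\int_0^1\Big(1+\frac t{d(x)}\Big)^{\frac12}(d(x)+t)^{-1-s}dt\\
&\leq C\eps\|\nabla U\|_s\,d(x)^{-s}.
\end{align*}
By \eqref{kest}, $k$ can be replaced by $\kappa(d)$ in both bounds.
\end{proof}

\subsection{Existence and uniqueness}

\noindent{\it Proof of Theorem \ref{T1}.} By Lemmas \ref{Bern} and \ref{Tlem} there is a structural constant $M\geq M_0$ such that $\|\nabla Tu\|_1\leq M$ for every solution $u$. We consider the set
$$\CX=\{U\in C^{1,1/2}_{loc}(\Om):U(x_0)=0,\ \|\nabla U\|_1\leq M\}.$$
It is a complete metric space for the distance $\|\nabla(U-U')\|_{1+\sigma}$.

\step{Step 1: The linear operator attached to $U$.} For $U\in\CX$ we set $u=T^{-1}U$ and
$$X=\kappa(d)\nabla u,\qquad E=\nabla U-X,$$
$$V=|E|^2+\frac{g_d(d|X|)-(d|X|)^2}{d^2}+\frac{\kappa'(d)}{\kappa(d)}\nabla d\cdot X.$$
Let $\CA_U$ be the operator \eqref{A} with these coefficients. The fields $X$ and $E$ depend linearly on $U$. We apply \eqref{Test} with $s=1$ and $s=1+\sigma$. In particular $d|X|\leq C$, so that \eqref{gr} gives
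\begin{equation}\label{small}
|\CA_U-\Delta|_0\leq C\eps,\qquad|\CA_U-\CA_{U'}|_\sigma\leq C\eps\|\nabla(U-U')\|_{1+\sigma}
\end{equation}
for all $U,U'\in\CX$. Thus $\CA_U$ is admissible if $\eps$ is small. We denote its Martin kernel by $K_U$. Since $d^{-2}g_d(d|X|)=\kappa(d)g(|\nabla u|)$, we have in $H^{-1}_{loc}(\Om)$
\begin{equation}\label{HC}
\begin{aligned}
\CA_Ue^{-U}&=e^{-U}\big(-\dv X+|X|^2-|E|^2+V\big)\\
&=e^{-U}\kappa(d)\big(-\Delta u+g(|\nabla u|)\big).
\end{aligned}
\end{equation}
A weak solution of \eqref{Eg} of class $C^{1,1/2}_{loc}$ is classical. Hence $u\mapsto U=Tu-(Tu)(x_0)$ is a bijection from the set of normalized solutions onto the set of $U\in\CX$ such that $\CA_Ue^{-U}=0$.

\step{Step 2: Proof of (i).} Let $u$ be a solution, $U$ the corresponding element of $\CX$, and $h=e^{-U}$. Since $E+\nabla\ln h=-X$, the operator $\CL$ of Proposition \ref{Martin} is exactly $\CL_u$. By \eqref{exit}, $u$ has an exit measure. It is the only probability measure $\nu$ on $\bd$ such that
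\begin{equation}\label{rep}
e^{-U}=\int_{\bd}K_U(\cdot,z)\,d\nu(z).
\end{equation}

\step{Step 3: Proof of (ii).} Given a probability measure $\nu$ on $\bd$, we put
$$\Phi(U)=-\ln\int_{\bd}K_U(\cdot,z)\,d\nu(z).$$
By \eqref{M0}, $\Phi$ maps $\CX$ into itself. By Proposition \ref{Lip} and \eqref{small},
$$\|\nabla(\Phi(U)-\Phi(U'))\|_{1+\sigma}\leq C\eps\|\nabla(U-U')\|_{1+\sigma}.$$
So there is a structural $\eps_0$ such that $\Phi$ has exactly one fixed point if $\eps\leq\eps_0$. By Steps 1 and 2, the fixed points of $\Phi$ correspond exactly to the normalized solutions with exit measure $\nu$.

\step{Step 4: Proof of (iii).} By Lemma \ref{Bern}, the set of normalized solutions is compact in $C^1_{loc}(\Om)$. If $u_n\to u$ in this set, the coefficients of $\CL_{u_n}$ converge locally uniformly. Hence $\omega_D^{u_n}\to\omega_D^u$ weakly for each fixed $D$. Since \eqref{exit} is uniform with respect to $n$, we get $\nu_{u_n}\to\nu_u$. A continuous bijection from a compact space onto a Hausdorff space is a homeomorphism.\hfill$\square$

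\subsection{Approximation by regular solutions}

\noindent{\it Proof of Theorem \ref{T2}.} For $0<t\leq1$ the domain $\Om^t=\phi_{-t}(\Om)$ contains $\overline\Om$. Its distance function $d_t$ satisfies $d\leq d_t\leq d+t$ in $\Om$. The maps $\phi_{-t}$ are uniformly bi-Lipschitz and commute with the flow. Therefore the three properties of Section 2.1 hold in $\Om^t$, with the same field $Z$ and with constants independent of $t$. We may thus take the same $\eps_0$ and the same $\vartheta$ for all these domains.

Let $u$ be a normalized solution in $\Om$. Let $u_t$ be the normalized solution in $\Om^t$ whose exit measure $\nu_t$ is the image of $\nu_u$ by $\phi_{-t}$. By Lemma \ref{Bern}, $u_t$ converges in $C^1_{loc}(\Om)$ to a normalized solution $u'$, along a sequence $t\to0$. Fix a Lipschitz domain $D$ with $\{d\geq\tau\}\subset D\Subset\Om$ and $\tau$ small. For $t<\tau$ it contains $\{d_t\geq2\tau\}$, so that for $f$ as in \eqref{exit},
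$$\Big|\int f\,d\omega^{u_t}_D-\int f\,d\nu_t\Big|\leq\vartheta(2\tau).$$
The fields $\kappa(d_t)\nabla u_t$ converge to $\kappa(d)\nabla u'$ uniformly on $D$, and $\nu_t\to\nu_u$. Letting $t\to0$ and then $\tau\to0$ we obtain $\nu_{u'}=\nu_u$. By Theorem \ref{T1}, $u'=u$.\hfill$\square$

\section{Boundary blow-up}

In this section $g(s)=s^q$ with $1<q<2$. We use the comparison principle for \eqref{Eq}, the identity $(1+\beta)q=2+\beta$, and the following estimate of Lions \cite[Theorem IV.1]{Li}. Any solution of \eqref{Eq}, in any domain, satisfies
\begin{equation}\label{Lions}
|\nabla u|\leq C(N,q)\,d^{-1-\beta}.
\end{equation}

\subsection{The blow-up set}

We begin with a local version of the asymptotics of \cite{LL,PV}.

\begin{lemma}\label{asym}
Let $O\subset\bd$ be relatively open and of class $C^2$, and let $u$ be a solution of \eqref{Eq} which blows up on $O$. Then, with $a_*=(1+\beta)^{1+\beta}>1$,
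$$\lim_{x\to z}d^{1+\beta}\,\nabla u\cdot\nabla d=-a_*\qquad\forall z\in O.$$
\end{lemma}

\begin{proof}
Choose $R$ so small that $\overline{B_{4R}(z)}\cap\bd\subset O$, and that the points of $B_R(z)\cap\bd$ have interior and exterior tangent balls of radius $R$. Then $u$ is bounded from below in $\Om_{4R}(z)$. For $x$ near $z$ consider the two balls tangent at the projection of $x$ on $\bd$, and let $\varrho$ denote the distance to the corresponding sphere. The function $\psi(\varrho)=\frac a\beta\varrho^{-\beta}$ satisfies
$$\psi''-|\psi'|^q=a(a_*^{q-1}-a^{q-1})\varrho^{-2-\beta},$$
while the curvature term in the Laplacian is $O(\varrho^{-1-\beta})$. Let $t>0$ be small. If $0<a<a_*$, then $\psi(\varrho+t)$ is a subsolution in a thin shell around the exterior ball. If $a>a_*$, then $\psi(\varrho-t)$ is a supersolution in a thin shell $\{t<\varrho<\varrho_0\}$ inside the interior ball. The thickness of the shells does not depend on $x$. We compare with $u$, after adding constants, and let $t\to0$. This gives $u\geq\psi(d)-C_a$ near $z$ in the first case, and $u\leq\psi(d)+C_a$ in the second one. Hence $d^\beta u\to a_*/\beta$ at $z$.

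After a rotation taking $\nabla d(x)$ to $e_N$, the functions $d(x)^\beta u(x+d(x)\xi)$ therefore converge to $\frac{a_*}\beta(1+\xi_N)^{-\beta}$ uniformly in $B_{1/2}$. By \eqref{Lions} and elliptic regularity they converge in $C^1(B_{1/4})$, which proves the lemma.
\end{proof}

\noindent{\it Proof of Theorem \ref{T3}.} Put $O=\bd\setminus F$ and let $z\in O$. We keep the notations $U$, $X$, $E$ and $h=e^{-U}$ of Section 3.2. As $\CA_U$ is admissible,
\begin{equation}\label{link}
|\nabla\ln h+d^\beta\nabla u|=|E|\leq\frac1{4d}.
\end{equation}

\step{Step 1: We assume that $u$ blows up on $O$.} By Lemma \ref{asym} and \eqref{link}, $\nabla\ln h\cdot\nabla d\geq\frac3{4d}$ near $z$. Integrating along the normals we get $h\leq Cd^{3/4}$. Thus $h$ vanishes on the boundary near $z$, in the sense of Section 2.2. By \eqref{osc}, $h$ is bounded by a multiple of $v_{x_0}$ in some $\Om_r(z)$. By \eqref{pot}, $\omega^u_{D_n}(B_r(z))\to0$ along any exhaustion. Therefore $\nu_u(B_r(z))=0$, and finally $\nu_u(O)=0$.

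\step{Step 2: A linear estimate.} We claim that there is $\eta=\eta(\Om)>0$ with the following property. Assume that $|\CA-\Delta|_0\leq\eta$ and that $\bd$ is $C^2$ near a point $\zeta$. If $v$ is a positive solution of $\CA v=0$ in $\Om$ which vanishes on the boundary near $\zeta$, then
\begin{equation}\label{Hopf}
\liminf_{x\to\zeta}d\,\nabla\ln v\cdot\nabla d\geq\tfrac34.
\end{equation}
Otherwise there are counterexamples $\CA_n$, $\zeta_n$, $v_n$ with $|\CA_n-\Delta|_0\to0$. We pick points $x_n$ where the quantity in \eqref{Hopf} is less than $\frac34$. We dilate by the factor $1/d(x_n)$ around the projection of $x_n$ on $\bd$, and rotate so that $x_n$ becomes $e_N$. If $x_n$ is close enough to $\zeta_n$, the new domains converge to the half-space $\{\xi_N>0\}$, and the rescaled solutions vanish on the boundary in balls whose radii tend to infinity. Up to a subsequence, the rescaled functions $v_n/v_n(x_n)$ converge in $C^1_{loc}$ to a positive harmonic function $v_\infty$. By \eqref{Carl}, $v_\infty/\xi_N$ is square integrable on the bounded subsets of the half-space. So $v_\infty$ has zero boundary values, and $v_\infty=\xi_N$. This contradicts $\partial_Nv_\infty(e_N)\leq\frac34$.

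\step{Step 3: We assume that $\nu_u(O)=0$.} By \eqref{rep} and \eqref{Kbd}, $h$ is bounded by a multiple of $v_{x_0}$ near $z$, so it vanishes on the boundary there. If $\eps_0$ is small, \eqref{small} allows us to apply \eqref{Hopf} to $h$. With \eqref{link} we obtain $\nabla u\cdot\nabla d\leq-\frac13d^{-1-\beta}$ near $z$. Integrating along the normals, we conclude that $u\to+\infty$ at $z$. The last assertion of the theorem follows from Theorem \ref{T1}(ii).\hfill$\square$\medskip

The solutions attached to single points are outside the theory of positive solutions, whatever constant is added to them.

\begin{lemma}\label{unb}
If a solution $u$ of \eqref{Eq} blows up on $\bd\setminus\{z\}$, then $\inf_\Om u=-\infty$.
\end{lemma}

\begin{proof}
Otherwise $w=e^{-u}$ is bounded, and it tends to $0$ on $\bd\setminus\{z\}$. Since $s^q\leq s+s^2$, we have $\Delta w+|\nabla w|\geq0$. For $R>{\rm diam}\,\Om$, the function $\psi(x)=\int_{|x-z|}^Re^ss^{1-N}ds$ solves $\Delta\psi+|\nabla\psi|=0$ and tends to infinity at $z$. By comparison $w\leq t\psi$ for all $t>0$, which is impossible.
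\end{proof}

\subsection{Non-uniqueness at a conical point}

\noindent{\it Proof of Theorem \ref{T4}.} We use a cone made of two symmetric lobes joined by a thin neck. We construct a solution which is bounded from below in only one of the lobes.

\step{Step 1: The domain.} For $0<\lambda\leq\frac14$ we set
$$S_\lambda=\{(y_1,y')\in\R\times\R^{N-2}:|y'|^2<\lambda^2+y_1^2-y_1^4\},$$
$$\Gamma_\lambda=\{(ty,t):y\in S_\lambda,\ t>0\}.$$
On $\partial S_\lambda$ we have $y\cdot\nabla(|y'|^2-y_1^2+y_1^4)=2\lambda^2+2y_1^4>0$. So $S_\lambda$ is smooth and strictly starshaped, and $\Gamma_\lambda$ is the epigraph of a Lipschitz function. Let $\Om$ be obtained by rounding off the edge of $\Gamma_\lambda\cap\{x_N<200\}$, in such a way that $\Om$ is symmetric with respect to $\{x_1=0\}$ and coincides with $\Gamma_\lambda$ in $B_{100}$. Put $x^+=(\frac12,0,\dots,0,1)$.

In this proof the constants depend only on $N$ and $q$, unless they carry the index $\lambda$. For $|y_1|\leq\frac12$ the section $S_\lambda$ is of the form $\{|y'|<f(y_1)\}$, with $f\asymp\lambda+|y_1|$ and $|f'|\leq C$. For $|y_1|\geq\frac14$ its boundary is smooth, uniformly in $\lambda$. This gives the following properties.\smallskip

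\noindent(a) If $z\in\bd$, $|z|\leq2$ and $r\leq1$, then $B_r(z)\setminus\Om$ contains a ball of radius $cr$.

\noindent(b) Each $x\in\Om$ with $|x|\leq1$ and $x_1\geq0$ is joined to $x^+$ by a curve along which $d\geq c(d(x)+s)$, where $s$ is the arc length. (One moves in the section to the axis $y'=0$, then along this axis to $y_1=\frac12$, and finally along the ray through $x^+$.)

\noindent(c) If $x\in\Om$, $|x|\leq1$ and $x_1=0$, then $d(x)\leq\lambda|x|$.

\step{Step 2: Approximate solutions.} For small $\tau>0$ put $W=W_{\tau x^+}$, and let $r$ be its radius. For each $n$, equation \eqref{Eq} has a solution in $\Om\setminus\overline W$, continuous up to the boundary, equal to $0$ on $\partial W$ and to $n$ on $\bd$. This follows from the method of sub- and supersolutions \cite{BMP}, applied with the constants $0$ and $n$. These solutions increase with $n$. Comparison with the supersolution $C(3r-|x-\tau x^+|)^{-\beta}$ bounds them by $Cr^{-\beta}$ in $2W\setminus W$. We extend them by $0$ in $W$, let $n\to\infty$, and subtract the value of the limit at $x^+$.

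By \eqref{Lions} we obtain in this way a function $u_\tau$ which is finite in $\Om$ and solves \eqref{Eq} in $\Om\setminus\overline W$. It is lower semicontinuous on $\overline\Om$, equal to $+\infty$ on $\bd$, and $u_\tau(x^+)=0$. Outside $2W$ the distance to $W$ is at least $d/6$, so \eqref{Lions} and the bound in $2W$ give $\osc_{W_x}u_\tau\leq Cd(x)^{-\beta}$ for all $x\in\Om$. Hence the functions $u_\tau$ are locally bounded in $\Om$, uniformly in $\tau$. By (b),
\begin{equation}\label{John}
|u_\tau(x)|\leq C_1d(x)^{-\beta}\qquad\text{if }x_1\geq0\text{ and }|x|\leq1.
\end{equation}

\step{Step 3: Descent from the boundary.} We claim that, if $\gamma>0$ is small, $|x|\leq1$ and $d(x)\leq\gamma|x|$, there is a point $x'\in\Om$ with
\begin{equation}\label{desc}
|x'-x|\leq5d(x),\qquad u_\tau(x')\leq u_\tau(x)-c_2d(x)^{-\beta}.
\end{equation}
Put $\rho=d(x)$. The ball $B_{5\rho}(x)$ does not meet $W$, because $d(\xi)\geq c|\xi|$ on $W$. By (a) there is a ball $B_{c\rho}(p)$ outside $\Om$ with $|p-x|\leq2\rho$. For small $c'$ the function
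$$\psi(\xi)=c'\rho^{-\beta}\Big(\frac{\rho^N}{|\xi-p|^N}-3^{-N}\Big)$$
is a subsolution in $\{c\rho<|\xi-p|<3\rho\}$, and it vanishes on the outer sphere. Since $u_\tau$ blows up on $\bd$, we get $u_\tau\geq\psi+\inf_{\Om_{3\rho}(p)}u_\tau$ in $\Om_{3\rho}(p)$. This proves \eqref{desc}. In the same way, \eqref{desc} holds with a constant $c_\lambda$ instead of $c_2$ when $|x|>1$ and $d(x)\leq c_\lambda$.

\step{Step 4: A one-sided lower bound.} Put $M=C_1\gamma^{-\beta}$ and
$$\Psi(x)=u_\tau(x)+M|x|^{-\beta}{\bf 1}_{\{x_1>0\}}.$$
We claim that, if first $\gamma$ and then $\lambda\leq\gamma$ are chosen small enough,
\begin{equation}\label{low}
\Psi\geq-C_\lambda\qquad\text{in }\Om,\text{ for all small }\tau.
\end{equation}
The function $\Psi$ is lower semicontinuous and blows up on $\bd$, so it attains its minimum at a point $x\in\Om$. The strong maximum principle excludes $x_1<0$. Assume that $|x|\leq1$ and $d(x)\leq\gamma|x|$, and let $x'$ be as in \eqref{desc}. If $x_1>0$,
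$$\Psi(x')-\Psi(x)\leq-c_2d(x)^{-\beta}+CMd(x)|x|^{-1-\beta}\leq(CC_1\gamma-c_2)d(x)^{-\beta}.$$
If $x_1=0$, then by (c)
$$\Psi(x')-\Psi(x)\leq-c_2d(x)^{-\beta}+2^\beta M|x|^{-\beta}\leq\big((2\lambda)^\beta M-c_2\big)d(x)^{-\beta}.$$
We fix $\gamma$ and $\lambda$ so that both right-hand sides are negative, which excludes these two cases. Thus, if $|x|\leq1$, we have $d(x)>\gamma|x|$, and $x_1>0$ by (c). Then $\Psi(x)\geq0$ by \eqref{John}. If $|x|>1$, the last assertion of Step 3 and the minimality of $\Psi(x)$ give a positive lower bound for $d(x)$, independent of $\tau$. Then $\Psi(x)\geq-C_\lambda$ by Step 2. This proves \eqref{low}.

\step{Step 5: Two solutions.} Along a sequence $\tau\to0$, $u_\tau$ converges locally uniformly to a solution $u$ of \eqref{Eq} in $\Om$. By \eqref{desc} and \eqref{low}, $u-c_\lambda d^{-\beta}$ is bounded from below near each point of $\bd\setminus\{0\}$. So $u$ blows up on $\bd\setminus\{0\}$. By \eqref{low} it is bounded from below in $\{x_1\leq0\}$. By Lemma \ref{unb} it is therefore unbounded from below in $\{x_1>0\}$. Its mirror image $\tilde u$ is a solution which also blows up on $\bd\setminus\{0\}$, and $u-\tilde u$ is not constant.

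\step{Step 6: Their exit measures.} Let $x_0\in\Om$ be arbitrary and fix a small $\rho>0$. By Lemma \ref{asym} there is $t_0>0$ such that
$$\CL_u\ln\frac1d=d^{-2}\big(1-d\,\Delta d+2d^{1+\beta}\nabla u\cdot\nabla d\big)<0\qquad\text{in }\{d<t_0,\ |x|>\rho\}.$$
For small $t$ the set $D_t=\{x\in\Om:d>t,\ |x|>\rho\}$ is a Lipschitz domain. Let $f_t$ be the bounded $\CL_u$-harmonic function in $D_t$ equal to $1$ on $\{d=t\}$ and to $0$ on $\{|x|=\rho\}$. With $Q=\{x\in\Om:d\geq t_0,\ |x|\geq\rho\}$, the maximum principle gives
$$f_t\leq\max_Qf_t+\frac{\ln(t_0/d)}{\ln(t_0/t)}\qquad\text{in }D_t\setminus Q.$$
As $t\to0$, $f_t$ decreases to an $\CL_u$-harmonic function $f$ in the connected set $\Om\setminus\overline{B_\rho}$. This function vanishes on $\Om\cap\partial B_\rho$ and attains its maximum on $Q$, hence $f=0$. Taking $\rho=\rho_n\to0$ and $t=t_n$ small enough, we obtain an exhaustion along which the $\CL_u$-harmonic measures converge to the Dirac mass $\delta_0$. The same is true for $\tilde u$. So if assertion (i) of Theorem \ref{T1} holds in $\Om$, then $\nu_u=\nu_{\tilde u}=\delta_0$, and assertion (ii) fails.\hfill$\square$

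\end{document}
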